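\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathscr{C}}
\def\D{\mathscr{D}}
\def\G{\mathcal{G}}
\def\m{\mathfrak{m}}
\def\plog{(\log q)^{O(1)}}
\def\eps{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\def\eref#1{$(\ref{#1})$}
\def\sref#1{\S\ref{#1}}
\def\lref#1{Lemma~\ref{#1}}
\def\tref#1{Theorem~\ref{#1}}
\def\pref#1{Problem~\ref{#1}}

\begin{document}

\title{Orthogonal cyclotomic orthomorphisms of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fear and Wanless proved that $\F_q$ has pairwise orthogonal cyclotomic
orthomorphisms of least indices $b_1,\dots,b_n$ when $q$ is large in terms
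of these divisors of $q-1$. We show that $q$ need only be large in terms of
$n$, provided that any two of the indices that exceed a small power of $q$
have greatest common divisor at least $n$. The indices may be as large as
$q-1$. We also show that, over a large field, any given orthomorphisms of
fixed indices have a common orthogonal mate of {\em every} least index
dividing $q-1$.

By explicit constructions we also prove a conjecture of Fear and Wanless:
apart from ten known exceptions, for every prime power $q$ and every
$d\mid(q-1)$ some orthomorphism of least index $d$ is orthogonal to a linear
orthomorphism.

\bigskip

\noindent Keywords: finite field, cyclotomic orthomorphism, orthogonal
orthomorphisms, trade, absorption.
\end{abstract}

\section{Introduction}

Let $\F=\F_q$ be a finite field and, for $k\mid(q-1)$, let $H_k$ be the
subgroup of index $k$ in $\F^*$. A map $\theta:\F\to\F$ is an {\em
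orthomorphism} if both $\theta$ and $x\mapsto\theta(x)-x$ are bijective. Two
orthomorphisms are {\em orthogonal} if their difference is bijective. A map
$\theta$ fixing $0$ is {\em cyclotomic of index $k$} if its {\em multiplier}
$\theta(x)/x$ depends only on the coset $xH_k$. We write $\C_k$ for the set
of orthomorphisms that are cyclotomic of index $k$, and $\D_k$ for the set
of those of {\em least index} $k$, meaning that they lie in no $\C_\ell$
with $\ell<k$.

Evans \cite[Problem~27]{Eva92} asked which types of orthomorphism occur as
orthogonal mates of a non-linear cyclotomic orthomorphism. The strongest
answer we know of is due to Fear and Wanless \cite{FW}, who built on work of
Niederreiter and Winterhof \cite{NW05}. They showed that orthomorphisms of
indices $b_1,\dots,b_n$ have a common orthogonal mate in $\D_c$ once $q$ is
large in terms of $b_1,\dots,b_n$ and $c$ \cite[Thm~6]{FW}. They deduced
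that there are pairwise orthogonal orthomorphisms of any prescribed least
indices $b_1,\dots,b_n$ \cite[Cor.~1]{FW}. For $n\ge2$ this last result
needs the least common multiple of the indices to be below $q^{1/(4n)}$.
They singled out the following as the main way in which their results might
be improved.

\begin{problem}\label{p:large}
Find sets of orthogonal cyclotomic orthomorphisms in which some of the
prescribed least indices have the same order of magnitude as $q$.
\end{problem}

Our main result, \tref{t:main}, does this. It gives pairwise orthogonal
orthomorphisms of least indices $b_1,\dots,b_n$ for all $q\ge q_0(n)$, as
long as the subgroups $H_{b_i}$ with $b_i>q^{\eps(n)}$ have pairwise
disjoint cosets. This condition holds for every list with at most one large
index, for every chain $b_1\mid b_2\mid\cdots\mid b_n$, and for every list
whose large indices pairwise have greatest common divisor at least $n$. The
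same theorem removes the dependence on $c$ from \cite[Thm~6]{FW} altogether.

For pairs in which one orthomorphism is {\em linear}, that is, of index $1$,
one can hope for an answer in every field.

\begin{problem}\label{p:lin}
For which $q$ and $d\mid(q-1)$ is some member of $\D_d$ orthogonal to a
linear orthomorphism?
\end{problem}

Fear and Wanless \cite[Thm~11]{FW} found ten pairs $(q,d)$ for which there
is none, and conjectured that there are no more. They left open the cases
$q=3d+1$ and $q=2d+1\equiv3\pmod4$ with $d>50$. We prove their conjecture in
\tref{t:lin}. (The later paper \cite{AW} treats a different conjecture from
\cite{FW}, about irregular orthomorphisms.)

The paper is organised as follows. Some basic tools are collected in
\sref{s:basics}. In \sref{s:lin} we solve \pref{p:lin}. In \sref{s:trades}
we show how to perturb a linear map, with prescribed symmetry and inside a
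prescribed set, without losing orthogonality to other linear maps. This is
applied to \pref{p:large} in \sref{s:orth}. The lists of indices that we
cannot handle are discussed in \sref{s:conclude}.

\section{The basics}\label{s:basics}

We write $[m]=\{1,\dots,m\}$. A cyclotomic map of index $k$ whose
multipliers all lie in $H_k$ permutes each coset of $H_k$, and so is a
bijection. As in \cite{FW}, a cyclotomic map of index $k>1$ is {\em
near-linear} if it has one multiplier on $H_k$ and a second, different,
multiplier on the rest of $\F^*$. Such a map is not cyclotomic of any
smaller index.

Let $S,T\subseteq\F$. We call $f:S\to\F$ a {\em $T$-trade on $S$} if
$x\mapsto x+tf(x)$ permutes $S$ for each $t\in T$. We extend $f$ by zero
outside $S$. Trades are useful because of the identity
\begin{equation}\label{e:trade}
\big(ax+f(x)\big)-cx=(a-c)\Big(x+\frac{f(x)}{a-c}\Big),
\end{equation}
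whose right side is a permutation of $\F$ whenever $1/(a-c)\in T$.

We will look for trades on sets that behave like random sets. The {\em root}
of a non-constant affine map $s\mapsto c(s-u)$ is $u$. We say that
$R\subseteq\F^*$ is {\em $(h,\xi,\rho)$-typical} if, for any $g$
non-constant affine maps with distinct roots, where $1\le g\le h$, the
number of $s\in\F$ at which they all take values in $R$ is within $\xi q$ of
$\rho^gq$.

\begin{lemma}\label{l:typ}
Fix $h$, let $k\mid(q-1)$ and let $R$ be $(h,\xi,\rho)$-typical.
\begin{itemize}
\item[(a)] Every coset of $H_k$ is $(h,2hq^{-1/2},1/k)$-typical.
\item[(b)] Select each coset of $H_k$ independently with probability $\pi$.
With probability $1-o(1)$ as $q\to\infty$, the elements of $R$ in selected
cosets form an $(h,\xi+2h^2k^{-1/2}\log q,\pi\rho)$-typical set.
\item[(c)] Deleting at most $\xi'q$ elements of $R$ leaves an
$(h,\xi+h\xi',\rho)$-typical set.
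\end{itemize}
\end{lemma}

\begin{proof}
Weil's theorem \cite[Thm~5.41]{LN} says that
$|\sum_s\chi(P(s))|\le(g-1)\sqrt q$ if $\chi$ is a multiplicative character
of order $k>1$ and $P$ is a polynomial with at most $g$ distinct roots that
is not a constant times a $k$-th power. For (a), expand the indicator of the
coset in powers of $\chi$ and sum over those $s$ that are not roots. The
count is then the average of $k^g$ sums. One of them is $q-g$, and the
others have modulus at most $(g-1)\sqrt q+g$.

For (b), note that the ratio of two affine maps with distinct roots takes
each value at most once. So for all but $h^2q/k$ choices of $s$ the $g$
values lie in distinct cosets, and the expected count is within
$(\xi+h^2/k)q$ of $(\pi\rho)^gq$. Each coset affects the count by at most
$hq/k$. By the bounded differences inequality \cite{McD}, a deviation of
$hqk^{-1/2}\log q$ has probability at most $2\exp(-2\log^2q)$, and there are
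at most $hq^{2h}$ families of maps to consider. Part (c) is immediate.
\end{proof}

\section{Existence of linear mates}\label{s:lin}

In this section we answer \pref{p:lin} completely.

\begin{theorem}\label{t:lin}
Let $q$ be a prime power and let $d\mid(q-1)$. Some orthomorphism in $\D_d$
is orthogonal to a linear orthomorphism if and only if $(q,d)$ is not one of
\begin{equation}\label{e:exc}
(2,1),\ (3,1),\ (3,2),\ (4,3),\ (5,2),\ (5,4),\ (7,2),\ (7,3),\ (7,6),\ (13,4).
\end{equation}
\end{theorem}

The pairs in \eref{e:exc} were shown to be exceptions in \cite{FW}. We prove
existence in all other cases, without the help of a computer. Call $(q,d)$
{\em good} if the required orthomorphism exists.

\begin{lemma}\label{l:points}
Let $P\subseteq\F\times\F^*$ be closed under scalar multiplication by $H_d$,
and let $S\subseteq\F^*$. Suppose that $(x,y)\mapsto x+ty$ is a bijection
from $P$ to $S$ for four distinct values of $t$. Suppose also that some
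value of $x/y$ is taken at exactly $|H_d|$ points of $P$. Then $(q,d)$ is
good.
\end{lemma}

\begin{proof}
Let the four values be $t_0,\dots,t_3$. Put $f(x+t_0y)=y$ for $(x,y)\in P$.
Then $f$ is a $\{t_1-t_0,t_2-t_0,t_3-t_0\}$-trade on $S$. Hence
$v\mapsto f(v)-c_jv$ permutes $\F$ for the three distinct elements
$c_j=1/(t_0-t_j)$. It follows that
\[
\theta(v)=\frac{f(v)-c_1v}{c_2-c_1}
\]
lies in $\C_d$ and is orthogonal to the linear orthomorphism with multiplier
$(c_3-c_1)/(c_2-c_1)$. For $v=x+t_0y\in S$ we have $f(v)/v=1/(x/y+t_0)$. So
some multiplier of $\theta$ occurs at exactly $|H_d|$ elements, which rules
out any smaller index.
\end{proof}

Our first construction uses translates of a subgroup. In the additive case
the idea is that of a construction by Evans recorded in \cite[Thm~4]{FW}.

\begin{lemma}\label{l:translate}
Let $U$ be a subgroup of order at least $4$ in either $(\F,+)$ or $\F^*$.
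Suppose that $u\ne0$, that $0\notin u+U$, and that the sets $\zeta(u+U)$
for $\zeta\in H_d$ are pairwise disjoint. Then $(q,d)$ is good. Such a $u$
exists if $|H_d|\in\{2,3\}$, $U=-U=H_dU$ and $U+U\ne\F$.
\end{lemma}

\begin{proof}
In the additive case let $g(x)=1$ and $T=U$. In the multiplicative case let
$g(x)=x$ and $T=U-1$. Then $g$ is a $T$-trade on $U$, and the ratios
$(u+x)/g(x)$ for $x\in U$ are distinct. Apply \lref{l:points} with
$P=\{\zeta(u+x,g(x)):\zeta\in H_d,\ x\in U\}$. For the last claim, let
$\zeta$ generate $H_d$ and choose $u$ with $(\zeta-1)u\notin U+U$. Then
$u+U$ and $\zeta(u+U)$ are disjoint, and all three requirements follow.
\end{proof}

A prime field need not contain any suitable subgroup. The next construction
deals with this by using a trade whose size is allowed to vary with the
field.

\begin{lemma}\label{l:prime}
If $p\equiv3\pmod4$ is prime and $p\ge11$, then $(p,(p-1)/2)$ is good.
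\end{lemma}

\begin{proof}
Let $n\ge2$ be the least quadratic non-residue modulo $p$. Since $-1$ is a
non-residue, there is $\kappa\in\F_p$ with $\kappa^2=-n$.

We claim that $\kappa$ is not congruent to an integer in $[-n,n]$. If
$n'=\lceil p/n\rceil$ then $0<nn'-p<n$, so $nn'$ is a residue and $n'$ is
not. Hence $n'\ge n$, which gives $n(n-1)<p$. Suppose that $p\mid k^2+n$ for
some $0\le k\le n$. We cannot have $k=n$, since $n+1<p$. So
$k^2+n\le n^2-n+1\le p$, and equality must hold. But then $4p=(2n-1)^2+3$,
so $-3$ is a residue and $3$ is not. This forces $n\le3$ and $p\le7$, a
contradiction.

Let $J=\{-n,-n+2,\dots,n\}$. By the claim, $S=(J+\kappa)\cup(J-\kappa)$
consists of $2n+2$ distinct non-zero elements. Let
\[
P=\big\{(x,\pm1):x=-n+1,-n+3,\dots,n-1\big\}\cup\big\{(0,\pm\kappa)\big\}.
\]
For $t=\pm(1-\kappa)$, the map $(x,y)\mapsto x+ty$ takes the first $2n$
points onto $S\setminus\{\pm(n+\kappa)\}$, and takes the last two to
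$\pm(\kappa-\kappa^2)=\pm(n+\kappa)$. For $t=\pm(1+\kappa)$ it takes the
first $2n$ points onto $S\setminus\{\pm(n-\kappa)\}$, and the last two to
$\pm(\kappa+\kappa^2)=\mp(n-\kappa)$. These four values of $t$ are distinct,
since $\kappa\notin\{0,\pm1\}$. Finally, $P=-P$, and $x/y=n-1$ only at the
two points $\pm(n-1,1)$. So \lref{l:points} applies.
\end{proof}

\begin{proof}[Proof of \tref{t:lin}]
Suppose that $(q,d)$ is not in \eref{e:exc}, and let $e=(q-1)/d$. If
$e\ge4$, apply \lref{l:points} with $P=\{(x,x):x\in H_d\}$ and $t\in H_d-1$.

Let $e=1$, so that $q\ge8$. Apply \lref{l:translate} with any non-zero
$u\notin-U$, where $U=H_2$ if $q$ is odd and $U$ is an additive subgroup of
order $4$ if $q$ is even.

Let $e=2$, so that $q\ge9$. If $q=9$, apply \lref{l:points} with
$P=\{(x,x^3):x\ne0\}$, taking for $t$ the four non-squares. If
$13\le q\equiv1\pmod4$, apply \lref{l:translate} to the group $U$ of fourth
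roots of unity, for which $|U+U|\le9$. If $q=p^r\equiv3\pmod4$ with $p$
prime and $r\ge3$, apply it to an additive subgroup of order $p^2$.
\lref{l:prime} covers the remaining fields.

Let $e=3$. For $q=4$ the two linear orthomorphisms are orthogonal. For even
$q\ge16$, apply \lref{l:translate} with $U=\F_4$. For odd $q>19$, apply it
to the group $U$ of sixth roots of unity, for which $|U+U|\le19$. This
leaves $q=19$, where $H_6=\{1,7,11\}$. Take
$P=H_6\cdot\{(16,\pm5),(13,\pm4)\}$. The four listed points are mapped onto
$\{2,11,17,9\}$ when $t=\pm1$ and onto $\{2,7,5,6\}$ when $t=\pm2$. These
two sets represent the same four cosets of $H_6$. The four ratios $x/y$ are
$\pm7$ and $\pm8$, so \lref{l:points} applies.
\end{proof}

\tref{t:lin} also fills two gaps in the arXiv version of \cite{FW}. The
argument given there for $d=q-1$ in Theorem~11 uses $\D_2$, and so needs $q$
to be odd. Also, the proof of Theorem~3 there, which asserts that
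$\D_{(q-1)/2}\ne\emptyset$ for odd $q\notin\{5,7\}$, relies on an Example~4
in which $\xi^2=2$. In that example the required identity
$(m_5-1)v_5=(r-1)v_4$ fails, its sides being $3\xi-2$ and $7\xi-10$. By
\tref{t:lin}, both statements are nevertheless true.

\section{Existence of trades}\label{s:trades}

The aim of this section is to prove the following result, in which $T$ is
arbitrary.

\begin{theorem}\label{t:trade}
Let $m\ge3$, $h=m2^m$ and $0<\delta<1$. Put
\[
\eta=\frac{\delta}{200(m+1)^2},\qquad\sigma=\frac{\eta}{2m},\qquad
\eps(m,\delta)=\frac{\sigma}{10h},
\]
and let $q$ be sufficiently large in terms of $m$ and $\delta$. Let $L$ be a
subgroup of $\F^*$ with $|L|\le q^{1-\delta}$. Let $R$ be a union of cosets
of $L$ that is $(h,q^{-\delta},\rho)$-typical, where
$q^{-\eps(m,\delta)}\le\rho\le1$. Then for every $x_0\in R$ and every
$m$-set $T\subseteq\F$ containing $0$, there is a $T$-trade $f$ on $R$ such
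that $f(x_0)\ne0$ and $f(\zeta x)=\zeta f(x)$ for all $\zeta\in L$ and
$x\in R$.
\end{theorem}

We will find $f$ as a perfect matching in a hypergraph. The plan is that of
Delcourt and Postle \cite{DP}: reserve a random set, build a structure that
can absorb any feasible part of it, boost the regularity of what is left (an
idea from \cite{GKLO}), and then use the nibble. The splitting and
elimination operations below are modelled on those of Keevash \cite{Kee}.
Our use of a sparse routing network is in the spirit of Montgomery
\cite{Mon}. The closest earlier results are those of M\"uyesser and
Pokrovskiy \cite{MP} on complete mappings, and of Bowtell and Keevash
\cite{BK} on toroidal queens, where cubes like ours also appear. These
correspond to particular systems of three and four linear forms with no
symmetry imposed. Almost perfect matchings in hypergraphs of orbits are used
in \cite{Chee}. The main new ingredient here is \lref{l:list}, which lets us
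build the absorber without knowing what the divisibility obstructions are.

Throughout the section we assume the hypotheses of \tref{t:trade}. Implied
constants depend only on $m$ and $\delta$. Note that
$\rho^h\ge q^{-\sigma/10}$.

Let $T=\{t_1,\dots,t_m\}$ with $t_1=0$. The {\em values} of a point
$z=(x,y)\in\F^2$ are $\ell_j(z)=x+t_jy$ for $j\in[m]$, and its {\em
vertices} are the pairs $(j,\ell_j(z)L)$. Vertices belong to
$\Omega=[m]\times(\F/L)$, where $\F/L$ is the set of orbits of $L$,
including $\{0\}$. Let $\G$ be the $m$-partite hypergraph on
$V=[m]\times(R/L)$ that has one edge for each $L$-orbit of points whose
vertices all lie in $V$. Different edges may have the same vertices. If $M$
is a perfect matching of $\G$, then the union of the orbits in $M$ is mapped
bijectively onto $R$ by every $\ell_j$. It is therefore the graph of a
$T$-trade on $R$ that commutes with multiplication by $L$.

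On the line $\ell_j=v$ we have $\ell_i=v+(t_i-t_j)y$. Hence:
\begin{equation}\label{e:line}
\text{if $v\ne0$, the maps $\ell_i$ with $i\ne j$ have distinct roots on the
line $\ell_j=v$.}
\end{equation}
Each edge through $(j,vL)$ has exactly one point on this line. So every
vertex of $\G$ has degree $D+O(q^{1-\delta})$, where
$D=\rho^{m-1}q\ge q^{1-\sigma/10}$. Two values determine a point, so any two
vertices lie in at most $|L|$ common edges.

Let $\partial:\Z[\F^2]\to\Z^\Omega$ be the additive map taking each point
$[z]$ to the sum of its vertices. We identify a subset of $\Omega$ with the
sum of its elements, and write $\|\cdot\|$ for the sum of the absolute
values of the coefficients. If $\partial w=Y$ then we say that $Y$ is {\em
divisible}, and that $w$ is a {\em filling} of $Y$ of size $\|w\|$.

We begin with a lemma on group rings. Let $G$ be the additive group $\F$ or
$\F^2$, let $I$ be the augmentation ideal of $\Z[G]$, and let $r=m-1$. A
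{\em difference} is an element $\pm[g]\prod_{i=1}^r([g_i]-[0])$ with
$g,g_1,\dots,g_r\in G$. In the next two lemmas, {\em small} means bounded by
$\plog$.

\begin{lemma}\label{l:ring}
\begin{itemize}
\item[(a)] There is a small set $\Sigma\subseteq G$ such that every element
of $I$ is congruent modulo $I^r$ to an element of small norm supported on
$\Sigma$.
\item[(b)] For each $c:G\to\Z_{\ge0}$ there is a list of at most
$\|c\|\plog$ differences such that every $u\in I^r$ satisfying $|u|\le c$
pointwise is the sum of a sublist.
\end{itemize}
\end{lemma}

\begin{proof}
Write the characteristic in binary as $p=\sum_{i=0}^lp_i2^i$, with $p_l=1$.
For each element $\beta$ of a basis of $G$ over $\F_p$, take variables
$y_0,\dots,y_l$, put $\varphi(1+y_i)=[2^i\beta]$, and form the polynomials
\begin{equation}\label{e:rel}
(1+y_i)^2-(1+y_{i+1})\quad(0\le i<l),\qquad\prod_{i=0}^l(1+y_i)^{p_i}-1.
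\end{equation}
In all there are $\nu=O(\log q)$ variables and $\nu$ polynomials
$F_1,\dots,F_\nu$. The latter generate the kernel of the surjective ring
homomorphism $\varphi:\Z[\mathbf y]\to\Z[G]$. The ideal $\m$ generated by
the variables maps onto $I$. Thus $\Z[G]/I^r\cong\Lambda/(F_1,\dots,F_\nu)$,
where $\Lambda=\Z[\mathbf y]/\m^r$. We represent elements of $\Lambda$ by
polynomials of degree less than $r$. The number of monomials involved is
small.

Expand a product of a small number of factors $1+y_a$ from left to right,
stopping in each term as soon as $r$ variables have been chosen. This gives
a polynomial of degree less than $r$ and of small norm, plus a small number
of terms that $\varphi$ maps to differences. There are two consequences.
\begin{itemize}
\item[(i)] Each $[g]$ equals $\varphi(P_g)$ plus a small number of
differences, where $P_g\in\Lambda$ has small norm.
\item[(ii)] For each monomial $\mu$ of degree less than $r$, the
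representative of $\mu F_i$ in $\Lambda$ has small norm, and $\varphi$ maps
it to a sum of a small number of differences.
\end{itemize}
For (ii), note that $\mu F_i$ is a signed sum of $O(1)$ such products and
that $\varphi(\mu F_i)=0$.

Next we claim that every $P\in\Lambda$ with no constant term can be written
in $\Lambda\otimes\R$ as
\begin{equation}\label{e:solve}
P=\sum_{i=1}^\nu Q_iF_i,\qquad\|Q_i\|\le\|P\|\plog.
\end{equation}
The linear parts of \eref{e:rel} are $2y_i-y_{i+1}$ and $\sum p_iy_i$.
Consider the equation
\[
\sum_{i=0}^l a_iy_i=\sum_{i<l}\lambda_i(2y_i-y_{i+1})+\lambda_l\sum_{i=0}^l p_iy_i.
\]
Substituting $y_i=2^i$ gives $|\lambda_l|\le\sum|a_i|$. The recurrence
$2\lambda_i=\lambda_{i-1}+a_i-\lambda_lp_i$, with $\lambda_{-1}=0$, then
gives $|\lambda_i|\le2\sum_j|a_j|$. So this square system is invertible and
its inverse has bounded entries. Each variable is therefore a real linear
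combination of the $F_i$ with bounded coefficients, plus a polynomial of
small norm with no terms of degree less than $2$. Substitute this for one
variable in each monomial of $P$, and repeat on the remainder. The lowest
degree in the remainder rises each time, so fewer than $r$ rounds prove
\eref{e:solve}.

To prove (a), represent the given element modulo $I^r$ by such a $P$. Round
the coefficients of each $Q_i$ down to get $Q_i'\in\Lambda$. Then
$P-\sum Q_i'F_i\in\Lambda$ has small norm, and its image under $\varphi$ is
supported on sums of fewer than $r$ of the elements $2^i\beta$.

Now suppose that $P$ is a non-zero element of the ideal $(F_1,\dots,F_\nu)$
of $\Lambda$. We claim that \eref{e:solve} has an integral solution. As the
linear parts of the $F_i$ are independent, some automorphism of
$\Lambda\otimes\R$ takes the variables to the $F_i$. Hence the real
solutions of $\sum Q_iF_i=0$ are spanned by the vectors
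$\mu(F_j\mathbf e_i-F_i\mathbf e_j)$ and $\mu'\mathbf e_i$, where the
$\mathbf e_i$ are unit vectors, $\mu$ is a monomial of degree less than $r$,
and $\mu'$ is a monomial of degree $r-1$. This is a small set of integral
vectors $\mathbf s_k$ of small norm. Let $\mathbf Q$ satisfy \eref{e:solve},
and let $\mathbf Q^*$ be any integral solution of $P=\sum Q_i^*F_i$. Write
$\mathbf Q^*-\mathbf Q=\sum\alpha_k\mathbf s_k$. Then
$\mathbf Q^*-\sum\lfloor\alpha_k\rfloor\mathbf s_k$ is an integral solution
that differs from $\mathbf Q$ by a vector of small norm. This proves the
claim.

For (b), apply the claim to $P=\sum_gu(g)P_g$, which lies in the ideal since
$u\in I^r$. It shows that $P$ is an integral combination of the $\mu F_i$
with coefficients at most $\|c\|\plog$ in absolute value. So it suffices to
list, with both signs, $c(g)$ copies of the differences in (i) for each $g$,
and $\|c\|\plog$ copies of the differences in (ii).
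\end{proof}

\begin{lemma}\label{l:list}
For each non-empty $X\subseteq V$ there is a list of at most $|X|\plog$
signed points $\pm[z]$ such that every divisible $Y\subseteq X$ is filled by
the sum of a sublist.
\end{lemma}

\begin{proof}
Let $\partial_j:\Z[\F^2]\to\Z[\F]$ be the ring homomorphism induced by
$\ell_j$. Let $\tau$ be the automorphism of $\Z[\F]$ induced by
multiplication by a generator of $L$. These maps respect the powers of the
augmentation ideals. The kernel of $\Z[\F]\to\Z^{\F/L}$ is $(1-\tau)\Z[\F]$,
which equals $(1-\tau)I$ because $\tau$ fixes $[0]$.

Fix a representative in $\F$ for each vertex of $X$, and let $u_j\in\Z[\F]$
be the sum of the representatives of the vertices of $Y$ in part $j$. If $Y$
is divisible, then $u_j=\partial_jw+(1-\tau)w_j$ for all $j$, where
$w_j\in I$ and $w$ has augmentation $|Y|/m$. By \lref{l:ring}(a), we may
change $w$ and the $w_j$, modulo the $r$-th powers of the augmentation
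ideals, so that $w-(|Y|/m)[0]$ and the $w_j$ have small norm and are
supported on fixed small sets. After this change,
\[
u_j-\partial_jw-(1-\tau)w_j
\]
lies in $I^r$. It is bounded pointwise by a function of norm $|X|\plog$ that
does not depend on $Y$. By \lref{l:ring}(b), it is the sum of a sublist of a
fixed list of $|X|\plog$ differences.

Let $d_i=(-t_i,1)$, so that $\ell_j(d_i)=t_j-t_i$. Every difference in
$\Z[\F]$ is the image under $\partial_j$ of an element
$\pm[z]\prod_{i\ne j}([s_id_i]-[0])$. This element is a sum of $2^{m-1}$
signed points, and it is killed by $\partial_i$ for every $i\ne j$. List
these signed points, for each $j$ and each listed difference, together with
enough signed points to form any of the possible elements $w$. The terms
$(1-\tau)w_j$ vanish when we pass to orbits, so this list has the required
property.
\end{proof}

The points in \lref{l:list} carry signs, may overlap, and need not give
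edges of $\G$. We repair these defects using cubes. Given a point $z$ and
$s_1,\dots,s_m\in\F$, put $z_J=z+\sum_{i\in J}s_id_i$ for $J\subseteq[m]$,
where $d_i=(-t_i,1)$ as above. The {\em values of the cube} are the elements
$\ell_j(z_J)=\ell_j(z_{J\cup\{j\}})$, indexed by the pairs $(j,J)$ with
$j\notin J$. Each is shared by one point with $|J|$ even and one with $|J|$
odd. Hence $\sum_J(-1)^{|J|}\partial[z_J]=0$, and the following two
operations do not change the image under $\partial$.
\begin{itemize}
\item {\em Splitting} replaces $\pm[z]$ by
$\pm\sum_{J\ne\emptyset}(-1)^{|J|+1}[z_J]$.
\item {\em Elimination} applies when $\ell_j(z)=\ell_j(z')$. It fixes $s_j$
so that $z'=z_{\{j\}}$, and replaces $[z']-[z]$ by
$\sum_{J\ne\emptyset,\{j\}}(-1)^{|J|}[z_J]$.
\end{itemize}
We choose the free parameters one at a time. The new values determined by
$s_i$ have the form
\begin{equation}\label{e:new}
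v+s_i(t_k-t_i),
\end{equation}
where $k\ne i$ and $v$ is a value of $\ell_k$ on the cube that has already
been determined. In particular, all new values can be made non-zero.

We will usually ask for more. Call $v,v'\in\F^*$ {\em separated} if $v/v'$
lies in none of the cosets $\frac{t_k-t_i}{t_{k'}-t_i}L$ with
$i\notin\{k,k'\}$. Taking $k=k'$ shows that separated elements lie in
different cosets of $L$. During the construction we keep a {\em record} of
the non-zero values used so far. It will never contain more than
$q^{1-\sigma/2}/|L|$ elements. New values are {\em fresh} if they lie in $R$
and are separated from each other and from everything on the record, to
which they are then added. Any $g\le h$ non-constant affine maps with
distinct roots can simultaneously be given fresh values. Indeed, at least
$\frac12q^{1-\sigma/10}$ choices of the variable put all the values in $R$,
and only $O(q^{1-\sigma/2}+|L|)$ choices violate separation.

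Two of the maps \eref{e:new} have distinct roots if their constant terms are
separated. By \eref{e:line}, the same holds if both constant terms are
values of $z$, and $z$ has no zero value. So, once the values of $z$ and
$z'$ are on the record, all new values can be made fresh in each of these
cases:
\begin{itemize}
\item we split a point $z$ that has no zero value;
\item we eliminate a pair $z,z'$ whose $2m-1$ values are non-zero and
pairwise separated.
\end{itemize}

\begin{lemma}\label{l:block}
Suppose that $Z\subseteq V$ has a filling of size $O(1)$. Then there is a
set $A_Z\subseteq V\setminus Z$ of $O(1)$ vertices with fresh values such
that both $\G[A_Z]$ and $\G[A_Z\cup Z]$ have perfect matchings.
\end{lemma}

\begin{proof}
We regard the filling as a list of signed points and modify it in three
rounds, each of which multiplies its size by $O(1)$.

In the first round we ask only that new values be non-zero. Split every
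occurrence of the origin, after which each point has at most one zero value.
Since $(j,\{0\})\notin Z$, the points with $\ell_j=0$ can be grouped into
pairs of opposite sign. Eliminate all these pairs. No zero values remain.

In the second round, put all the values of the filling on the record, and
call the corresponding vertices {\em old}. Split every point using fresh
values. Each point $z_{\{j\}}$, which we call {\em near}, has exactly one
old vertex, in part $j$. The other resulting points have none. Each fresh
vertex lies on exactly one positive point and one negative point.

At an old vertex, the number of positive near points minus the number of
negative near points is the coefficient of that vertex in $Z$, so it is $0$
or $1$. We can therefore pair the negative near points $z$ with distinct
positive near points $z'$ having the same old vertex. Multiply $z'$ by an
element of $L$ so that $z$ and $z'$ have the same old value. Their $2m-1$
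values are then pairwise separated. In the third round, eliminate each such
pair using fresh values. The negative points that replace $z$ cover, once
each, the $m-1$ fresh vertices of $z$ and the vertices created by this
elimination. They cover nothing else.

The negative points now form a matching of $\G$ on a set $A_Z$ of fresh
vertices. We still have a filling of $Z$, so $\partial$ maps the sum of the
positive points to the set $A_Z\cup Z\subseteq V$. The positive points
therefore form a perfect matching of $\G[A_Z\cup Z]$.
\end{proof}

To combine these absorbers we use {\em superconcentrators} \cite{Pip}. For
every $a\ge1$ there is an acyclic digraph with $O(a)$ nodes and arcs, having
$a$ inputs of indegree zero and $a$ other nodes, the outputs, of outdegree
zero, with the following property. For each $k$, any $k$ inputs can be
joined to any $k$ outputs, in some order, by $k$ node-disjoint directed
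paths.

\begin{lemma}\label{l:omni}
Let $X\subseteq V$ be non-empty, with $|X||L|=O(q^{1-\sigma})$. Then there
is $A\subseteq V\setminus X$ with $|A\cup X||L|\le q^{1-\sigma/2}$ such that
$\G[A\cup Y]$ has a perfect matching for every divisible $Y\subseteq X$.
\end{lemma}

\begin{proof}
Start the record with a representative of each vertex of $X$. We will add
only $|X|\plog$ values to it. This justifies our assumption on the size of
the record, and gives the bound on $|A\cup X|$.

For $v\in\Omega$, a {\em token for $\pm v$} is a set $B\subseteq V$ such
that $B\mp v$ has a filling of size $O(1)$. We can create a token for either
sign of any $v$ from $O(1)$ fresh vertices, as follows. If $v$ has non-zero
value, then \eref{e:line} gives a point through $v$ whose other values are
fresh, and its other vertices form a token for $-v$. Now let $v$ be
arbitrary, and take a point through $v$ whose other vertices $u$ have
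non-zero values. A union of new tokens for the $-u$ is a token for $+v$.
Having built these, a union of new tokens for the $+u$ is a token for $-v$.

Take the list given by \lref{l:list}. For each entry $\pm[z]$, create a
token for $\mp v$ for each of the $m$ vertices $v$ of $z$, and call the
union of these $m$ tokens a {\em block}. Also regard each $x\in X$ as a
token for $+x$.

For each $v\in\Omega$ that now has a token, let $a_v$ be the total number of
tokens for $+v$ and $-v$, and take a superconcentrator with $a_v$ inputs.
Assign the tokens for $+v$ to distinct inputs and those for $-v$ to distinct
outputs, and delete the unassigned inputs and outputs. For each internal
node, create a token for $+v$ and a token for $-v$, and call their union a
block. For each arc, call the union of the positive token at its tail and
the negative token at its head a block.

There are $|X|\plog$ blocks $Z$, and each has a filling of size $O(1)$.
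Apply \lref{l:block} to them in turn. Let $A$ be the union of the sets $A_Z$
and of all the tokens that we created. These sets are disjoint from each
other and from $X$.

Let $Y\subseteq X$ be divisible. It suffices to partition the union of $Y$
and the created tokens into blocks. We can then use the matching on
$A_Z\cup Z$ for each block $Z$ in the partition, and the matching on $A_Z$
for every other block. Choose a sublist that fills $Y$, and use the block of
each entry outside this sublist. For every $v$, the tokens of the entries in
the sublist and the elements of $Y$ together include equally many tokens for
$+v$ and for $-v$. Join the corresponding inputs and outputs by disjoint
paths. The blocks of the arcs on these paths, and the blocks of the internal
nodes not on them, complete the partition.
\end{proof}

For the rest of the hypergraph we use this special case of a theorem of
Ehard, Glock and Joos \cite[Thm~1.2]{EGJ}.

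\begin{lemma}\label{l:EGJ}
Let $k\ge2$, $0<\alpha<1$ and $\beta=\alpha/(50k^2)$, and let $\Delta$ be
sufficiently large. Suppose that a $k$-uniform hypergraph has $e$ edges,
where $\Delta^{1+\alpha}\le e\le\exp(\Delta^{\beta^2})$. Suppose that each
vertex is in at most $\Delta$ edges and each pair of vertices is in at most
$\Delta^{1-\alpha}$ edges. Then there is a matching with at least
$(1-\Delta^{-\beta})e/\Delta$ edges.
\end{lemma}

In the next lemma it matters that the set left uncovered is much smaller
than the set that was removed.

\begin{lemma}\label{l:nibble}
Suppose that $V'\subseteq V$ has equally many vertices in each part, and
that $|V\setminus V'||L|\le q^{1-\sigma/2}$. Then $\G[V']$ has a matching
that covers all but $O(q^{1-\eta}/|L|)$ vertices of $V'$.
\end{lemma}

\begin{proof}
Let $\gamma=q^{-\sigma/3}$. Every vertex of $\G$ has degree
$(1+O(\gamma))D$. Each $v\in V'$ lies in at most
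$|V\setminus V'||L|\le\gamma D$ edges that are not contained in $V'$. Define
an operator $\Phi$ on $\R^V$ by
\[
(\Phi y)(v)=\frac1D\sum_{e\ni v}y(e),\qquad\text{where }y(e)=\sum_{u\in e}y(u)
\]
and $e$ runs over edges of $\G$. Write $\|\cdot\|_2$ for the Euclidean norm.

We first show that $\|\Phi y-y\|_2=O(\gamma)\|y\|_2$ if $y$ sums to zero on
each part. The diagonal blocks of $\Phi$ are diagonal matrices with entries
$1+O(\gamma)$. For $i\ne j$, let $B$ be the $R\times R$ matrix with
$B(s,v)=1$ if the point with $\ell_i=s$ and $\ell_j=v$ has all its values in
$R$, and $B(s,v)=0$ otherwise. The $(i,j)$ block of $\Phi$ is the
restriction of $B/D$ to $L$-invariant functions. For $k\notin\{i,j\}$ we
have $\ell_k=\alpha_k\ell_i+\beta_k\ell_j$, where the coefficients are
non-zero and the ratios $\beta_k/\alpha_k$ are distinct. The $(v,v')$ entry
of $B^{\mathsf T}B$ counts those $s$ for which the $2m-3$ maps $s$,
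$\alpha_ks+\beta_kv$ and $\alpha_ks+\beta_kv'$ take values in $R$. Their
roots are distinct unless $v/v'$ takes one of $O(1)$ values. So
$B^{\mathsf T}B$ differs from the constant matrix with entries
$\rho^{2m-3}q$ by a symmetric matrix whose absolute row sums are
$O(q^{2-\delta})$. Thus $\|Bg\|_2=O(q^{1-\delta/2})\|g\|_2$ whenever $g$
sums to zero. This suffices, because $q^{1-\delta/2}\le\gamma D$.

Next we find an almost perfect fractional matching. Let $\mathcal W$ be the
space of functions on $V$ that vanish outside $V'$ and have the same sum on
every part. Given $w\in\mathcal W$ with mean $\bar w$ over $V$, put
$y=(w-\bar w)+\bar w/m$. Since $\Phi$ maps the constant function $1$ to a
function with values $m+O(\gamma)$, we have
$\|\Phi y-w\|_2=O(\gamma)\|w\|_2$. Give each edge $e$ of $\G[V']$ the weight
$y(e)/D$, which is $O(\|w\|_\infty/D)$. Let $w'(v)$ be $w(v)$ minus the
total weight at $v$. Then $w'\in\mathcal W$ and
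$\|w'\|_\infty=O(\|w\|_\infty)$. By the Cauchy--Schwarz inequality,
\[
\sum_{v\in V'}\Big(\frac1D\sum_{e\ni v,\ e\not\subseteq V'}y(e)\Big)^2
\le\frac{\gamma}{D}\sum_{v\in V}\sum_{e\ni v}y(e)^2=O(\gamma)\|y\|_2^2.
\]
Hence $\|w'\|_2=O(\gamma^{1/2})\|w\|_2$.

Start with weight $1/D$ on every edge of $\G[V']$. For $v\in V'$, let $w(v)$
be $1$ minus the total weight at $v$. Then $w\in\mathcal W$,
$\|w\|_\infty=O(\gamma)$ and $\|w\|_2=O(q^{1/2})$. Add the weights just
described, replace $w$ by $w'$, and repeat, making $\lceil12/\sigma\rceil$
corrections in all. As this number is $O(1)$, we obtain weights
$\psi(e)=(1+O(\gamma))/D$ whose total at every vertex of $V'$ is $1+O(1/q)$.

Keep each edge of $\G[V']$ independently with probability $D\psi(e)/2$. By
Chernoff's bound, there is an outcome in which every degree is within
$q^{-1/3}D/2$ of $D/2$. Add a new private vertex to each edge, so that there
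are no repeated edges. Apply \lref{l:EGJ} with $k=m+1$, $\alpha=\delta/2$
and $\Delta=(1+q^{-1/3})D/2$. Its hypotheses hold because
$|L|\le q^{1-\delta}\le\Delta^{1-\alpha}$, there are at most $q^2$ edges,
and each part of $V'$ has at least $q^{2\delta/3}$ vertices. Since
$\Delta^{-\beta}\le q^{-\eta}$, the resulting matching misses a proportion
$O(q^{-\eta})$ of $V'$.
\end{proof}

\begin{proof}[Proof of \tref{t:trade}]
The vertex $(1,x_0L)$ has degree greater than $1$, so it lies in an edge
$e_0$ represented by a point $(x_0,y_0)$ with $y_0\ne0$. We need a perfect
matching of $\G$ that contains $e_0$.

By \lref{l:typ}(b) and (c), there is a union $R_0\subseteq R$ of cosets of
$L$ that avoids the values of $(x_0,y_0)$ and is
$(h,q^{-\delta/3},\rho q^{-\sigma})$-typical. Let $X_0=[m]\times(R_0/L)$ and
$X=X_0\cup e_0$. Take $A$ from \lref{l:omni}. The case $Y=\emptyset$ shows
that $\G[A]$ has a perfect matching, so $A$ has equally many vertices in
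each part. We may therefore apply \lref{l:nibble} to
$V'=V\setminus(A\cup X)$.

Now cover the $O(q^{1-\eta}/|L|)$ remaining vertices of $V'$ one at a time,
by disjoint edges whose other vertices lie in $X_0$. By \eref{e:line} and
typicality, each vertex has at least $q^{1-m\sigma}=q^{1-\eta/2}$ such
edges. Each vertex of $X_0$ that has already been used rules out at most
$|L|$ of them, making $O(q^{1-\eta})$ in total. So this process succeeds.

Adding $e_0$, we have a matching $M$ that covers exactly
$V\setminus(A\cup Y)$ for some $Y\subseteq X$. The set $V$ is divisible,
since it is filled by the points $(x,0)$ as $x$ runs over representatives of
$R/L$. The set $A$ and the vertex set of $M$ are also divisible, and hence
so is $Y$. By \lref{l:omni}, $M$ extends to a perfect matching of $\G$.
\end{proof}

\section{Orthogonal orthomorphisms of prescribed indices}\label{s:orth}

We can now state and prove our main result, which addresses \pref{p:large}.

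\begin{theorem}\label{t:main}
For each positive integer $n$ there are $\eps>0$ and $q_0$ such that the
following holds for every prime power $q\ge q_0$. Let $b_1,\dots,b_n$ be
divisors of $q-1$, not necessarily distinct, such that
\begin{equation}\label{e:hyp}
\text{there are pairwise disjoint cosets $x_iH_{b_i}$, one for each $i$ with
$b_i>q^\eps$.}
\end{equation}
Let $\Theta\subseteq\C_k$ be a possibly empty set of orthomorphisms that use
at most $n$ distinct multipliers between them, where $k\le q^\eps$. Then
there are pairwise orthogonal orthomorphisms $\phi_i\in\D_{b_i}$, for
$1\le i\le n$, each of which is orthogonal to every member of $\Theta$.

Condition \eref{e:hyp} holds if $\gcd(b_i,b_j)\ge n$ whenever $i\ne j$ and
$b_i,b_j>q^\eps$.
\end{theorem}

\begin{proof}
Let $g_{ij}=\gcd(b_i,b_j)$, so that $g_{ii}=b_i$ and
$H_{b_i}H_{b_j}=H_{g_{ij}}$. The cosets $x_iH_{b_i}$ and $x_jH_{b_j}$ meet
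if and only if $x_iH_{g_{ij}}=x_jH_{g_{ij}}$. So under the assumption in the
last sentence of the theorem we can choose the $x_i$ greedily, with at most
a proportion $(n-1)/n$ of $\F^*$ excluded at each step.

For the main claim, let $m=3n+2$ and $h=m2^m$. Define $\delta_0=1/4$ and
\[
\delta_{s+1}=\frac{\eps(m,\delta_s/4)}{n^2+2},
\]
and put $\eps=\delta_{n^2+1}$. There is some $s$ with $0\le s\le n^2$ for
which no $g_{ij}$ lies in $(q^{\delta_{s+1}},q^{\delta_s}]$. Call $g_{ij}$
{\em low} or {\em high} according as it lies below or above this interval.
Let $k'$ be the least common multiple of $k$ and the low $g_{ij}$, and let
$K=H_{k'}$. Then $k'\le q^{(n^2+1)\delta_{s+1}}\le q^{1/(4m)}$.

We first treat the low indices, using the method of \cite{FW}. Start with
the set consisting of $0$, $1$ and the multipliers of the members of
$\Theta$. Adjoin elements $a_1,a_1',\dots,a_n,a_n'$ in turn, in such a way
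that each new element $a$ satisfies $a-c\in K$ for every earlier element
$c$. This is possible by \lref{l:typ}(a), since $(k')^{-m}>2hq^{-1/2}$. Call
the final set $C$, so that $|C|\le m$. If $b_i$ is low and $b_i>1$, let
$\psi_i$ be the near-linear map with multiplier $a_i'$ on $H_{b_i}$ and
$a_i$ elsewhere. Otherwise let $\psi_i(x)=a_ix$. Let $\chi$ be the zero map,
the identity, a member of $\Theta$, or $\psi_j$ for some $j<i$. Then
$\psi_i-\chi$ is cyclotomic of index $k'$ with all its multipliers in $K$,
so it is a permutation. Thus the $\psi_i$ are orthomorphisms with all the
required orthogonalities. When $b_i$ is low we have $\psi_i\in\D_{b_i}$, and
we put $\phi_i=\psi_i$.

Next we choose disjoint regions in which to alter the maps $\psi_i$ with
$b_i$ high. These indices exceed $q^\eps$, so \eref{e:hyp} supplies elements
$x_i$ for them. For each pair $i<j$ with $g_{ij}$ high, allocate each coset
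of $H_{g_{ij}}$ to either $i$ or $j$, uniformly and independently at random.
Let $R_i$ consist of those $x\in x_iK$ for which $xH_{g_{ij}}$ is allocated
to $i$ for every $j\ne i$ with $g_{ij}$ high. Then $R_i$ is a union of
cosets of $L_i=K\cap H_{b_i}$, and $|L_i|\le q^{1-\delta_s}$. For $i\ne j$
the sets $H_{b_i}R_i$ and $H_{b_j}R_j$ are disjoint. This is clear if
$g_{ij}$ is high. If it is low, then $K\subseteq H_{g_{ij}}$, so the two
sets lie in the distinct cosets $x_iH_{g_{ij}}$ and $x_jH_{g_{ij}}$. By
\lref{l:typ}(a) and (b), we can fix the allocation so that each $R_i$ is
$(h,q^{-\delta_s/3},\rho_i)$-typical, where
\[
\rho_i\ge2^{-n}/k'\ge q^{-\eps(m,\delta_s/4)}.
\]

To control the least index, choose $u_i\in R_i$. For each prime $p\mid b_i$,
choose $\omega_{i,p}\in\F^*$ whose image in $\F^*/H_{b_i}$ has order $p$,
and delete from $R_i$ all elements of $u_i\omega_{i,p}H_{b_i}$. This removes
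at most $q^{1-\delta_s}\log_2q$ elements and does not remove $u_i$. By
\lref{l:typ}(c), the new set $R_i$ is $(h,q^{-\delta_s/4},\rho_i)$-typical.

Let $T_i$ be an $m$-set containing $0$ and all $1/(a_i-c)$ with
$c\in C\setminus\{a_i\}$. \tref{t:trade} gives a $T_i$-trade $f_i$ on $R_i$
that commutes with $L_i$ and has $f_i(u_i)\ne0$. Extend it to
$S_i=H_{b_i}R_i$ by putting $f_i(\zeta x)=\zeta f_i(x)$ for
$\zeta\in H_{b_i}$, and by zero elsewhere. As $\zeta$ runs over
representatives of $H_{b_i}/L_i$, the sets $\zeta R_i$ lie in distinct
cosets of $K$. So the extension is well defined, and for each $t\in T_i$ the
map $x\mapsto x+tf_i(x)$ permutes $S_i$ and permutes every coset of $K$.
Define
\[
\phi_i(x)=a_ix+f_i(x).
\]

The map $\phi_i$ is cyclotomic of index $b_i$. If it had a smaller index,
its multiplier would be invariant under a subgroup properly containing
$H_{b_i}$, and hence under some $\omega_{i,p}$. This is impossible, since
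$f_i(u_i)\ne0=f_i(u_i\omega_{i,p})$.

It remains to check the differences. Let $b_i$ be high, and let $\chi$ be
the zero map, the identity, a member of $\Theta$, or $\phi_j$ with $b_j$
low. On each coset of $K$, the map $\chi$ has a constant multiplier
$c\in C\setminus\{a_i\}$. By \eref{e:trade}, $\phi_i-\chi$ and $\psi_i-\chi$
have the same image on that coset. Hence $\phi_i-\chi$ is a permutation.
Finally, if $b_i$ and $b_j$ are both high and $i\ne j$, then
\[
\frac{\phi_i(x)-\phi_j(x)}{a_i-a_j}
=x+\frac{f_i(x)}{a_i-a_j}+\frac{f_j(x)}{a_j-a_i}.
\]
This map permutes each of the disjoint sets $S_i$ and $S_j$ and fixes every
other element. So $\phi_i-\phi_j$ is a permutation too.
\end{proof}

Applying \tref{t:main} to the list $c,1,\dots,1$ of length $\sum b_i$ gives
a version of \cite[Thm~6]{FW} in which the threshold does not depend on $c$.

\begin{corollary}\label{cy:extend}
For any positive integers $b_1,\dots,b_n$ there is $q_0$ with the following
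property. If $q\ge q_0$ and $\theta_i\in\C_{b_i}$ for $1\le i\le n$, then
for every divisor $c$ of $q-1$ there is an orthomorphism in $\D_c$ that is
orthogonal to all of $\theta_1,\dots,\theta_n$.
\end{corollary}

So if types of orthomorphism are classified by least index, then the answer
to the question of Evans, for a fixed index and a large field, is that every
type occurs. The dependence of $q_0$ on the $b_i$ cannot also be removed.
Indeed, near-linear orthomorphisms of index $(q-1)/3$ exist for all
$7\le q\equiv1\pmod3$ and have no linear mates \cite[Thms~1 and~10]{FW}.

If $b_i\mid b_j$ and $b_i>q^\eps$, then $\gcd(b_i,b_j)\ge n$ for large $q$.
This gives a version of \cite[Cor.~1]{FW} with no restriction on the sizes
of the indices.

\begin{corollary}\label{cy:sets}
For each $n$ there is $q_0$ with the following property. Let $q\ge q_0$ and
let $b_1,\dots,b_n$ be divisors of $q-1$. Suppose that, for any two of them,
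either one divides the other or their greatest common divisor is at least
$n$. Then $\F_q$ has pairwise orthogonal orthomorphisms of least indices
$b_1,\dots,b_n$.
\end{corollary}

In all three results the new orthomorphisms $\phi$ can be taken to be {\em
strong}, meaning that $x\mapsto\phi(x)+x$ is also bijective. This is
automatic when $q$ is even. When $q$ is odd, add the map $x\mapsto-x$ to
$\Theta$ and append an index $1$ to the list. We thus obtain the
corresponding extensions of \cite[Thm~7 and Cor.~2]{FW}.

\section{Concluding remarks}\label{s:conclude}

\pref{p:lin} is now settled, and \tref{t:main} solves \pref{p:large} for all
lists that satisfy \eref{e:hyp}. Our proof gives $\eps=2^{-O(n^3)}$. We have
not estimated $q_0$, so for small indices the explicit thresholds in
\cite{FW} remain the ones to use.

The natural remaining question is whether \eref{e:hyp} can be dropped. We
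have neither proved nor disproved this. For $n=2$ and large $q$, the only
undecided case is that of two coprime indices that both exceed $q^\eps$.
Then any two non-linear perturbations of linear maps with these indices have
overlapping supports, and the overlap can be fatal.

For example, suppose that $q-1=ab$ with $a,b\ge3$ coprime. Then no
near-linear orthomorphism of index $a$ is orthogonal to one of index $b$. If
it were, then after scaling their difference would be a permutation with
multiplier $1$ outside $H_a\cup H_b$, multiplier $\alpha\ne1$ on
$H_a\setminus\{1\}$, and multiplier $\beta\ne1$ on $H_b\setminus\{1\}$. It
would have to permute $H_a\cup H_b$. Every coset of $H_a$ other than $H_a$
meets this set just once, so $\alpha\in H_a$, and similarly $\beta\in H_b$.
The distinct elements $\alpha^{-1}$ and $\beta^{-1}$ would then both be
mapped to $1$.

When $a$ and $b$ are both close to $\sqrt q$, there are only
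$q^{a+b}=e^{o(q)}$ pairs of cyclotomic maps to try, whereas a random map is
bijective with probability about $e^{-q}$. This is only a heuristic, but it
leads us to suspect that some condition like \eref{e:hyp} is needed.

\begin{thebibliography}{99}

\bibitem{AW} J.~Allsop and I.\,M.~Wanless, Degree of orthomorphism
polynomials over finite fields, {\em Finite Fields Appl.} 75 (2021);
arXiv:2103.02153.

\bibitem{BK} C.~Bowtell and P.~Keevash, The $n$-queens problem,
arXiv:2109.08083.

\bibitem{Chee} Y.\,M.~Chee, A $G$-invariant Erd\H{o}s--Hanani theorem with
applications to optical orthogonal and constant-weight codes,
arXiv:2610.10973.

\bibitem{DP} M.~Delcourt and L.~Postle, Refined absorption: a new proof of
the existence conjecture, arXiv:2402.17855.

\bibitem{EGJ} S.~Ehard, S.~Glock and F.~Joos, Pseudorandom hypergraph
matchings, {\em Combin. Probab. Comput.} 29 (2020), 868--885;
arXiv:1907.09946.

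\bibitem{Eva92} A.\,B.~Evans, {\em Orthomorphism Graphs of Groups}, Lecture
Notes in Math. 1535, Springer, 1992.

\bibitem{FW} D.~Fear and I.\,M.~Wanless, Existence results for cyclotomic
orthomorphisms, {\em J. Algebraic Combin.} 46 (2017), 1--14. Results are
numbered as in arXiv:2101.00859.

\bibitem{GKLO} S.~Glock, D.~K\"uhn, A.~Lo and D.~Osthus, The existence of
designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$,
{\em Mem. Amer. Math. Soc.} 284 (2023).

\bibitem{Kee} P.~Keevash, A short proof of the existence of designs,
arXiv:2411.18291.

\bibitem{LN} R.~Lidl and H.~Niederreiter, {\em Finite Fields}, 2nd ed.,
Cambridge University Press, 1997.

\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in {\em
Surveys in Combinatorics, 1989}, Cambridge University Press, 1989, 148--188.

\bibitem{Mon} R.~Montgomery, Spanning trees in random graphs, {\em Adv.
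Math.} 356 (2019), 106793.

\bibitem{MP} A.~M\"uyesser and A.~Pokrovskiy, A random Hall--Paige
conjecture, {\em Invent. Math.} 240 (2025).

\bibitem{NW05} H.~Niederreiter and A.~Winterhof, Cyclotomic
$\mathcal R$-orthomorphisms of finite fields, {\em Discrete Math.} 295
(2005), 161--171.

\bibitem{Pip} N.~Pippenger, Superconcentrators, {\em SIAM J. Comput.} 6
(1977), 298--304.

\end{thebibliography}

\end{document}
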